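\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A Difference Equation in Two Half Steps]
{The Difference Equation for the Heckman-Opdam Hypergeometric Function in Two Half Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, uniform in the root system, of the difference equation of van Diejen and Emsiz for the Heckman-Opdam hypergeometric function. The shift by a small weight is split into two halves, and each half is computed by averaging Opdam's nonsymmetric hypergeometric function over a finite reflection group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The Heckman-Opdam hypergeometric function $F_\xi(x)$ solves two eigenvalue problems at once. In the variable $x$ it diagonalizes the hyperbolic Calogero-Moser system, and in the spectral variable $\xi$ it obeys difference equations of rational Ruijsenaars-Schneider type. Cherednik \cite{che} explained this by showing that multiplication by any Weyl group invariant exponential polynomial in $x$ corresponds to a difference operator in $\xi$. Closed formulas for these operators were found for minuscule weights in \cite{che}, for quasi-minuscule weights by Chalykh \cite{cha}, and for all small weights by van Diejen and Emsiz \cite[Thm.~1]{de15}. The last result covers every fundamental weight of the classical root systems.

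For a general small weight, the only proof we know of is that of \cite{de15}. It starts from a difference operator for the Macdonald polynomials \cite{de11}, whose diagonalization rests on residue cancellations checked case by case. Duality turns this operator into a Pieri formula, and the limit $q\to1$ gives the equation for discrete values of $\xi$. Growth estimates and Carlson's theorem then extend it to all $\xi$.

The proof given here needs none of these steps. Apart from elementary facts on reflection groups, it uses only the characterization of Opdam's nonsymmetric function $G_\xi$ as a normalized eigenfunction of the Cherednik operators. The idea is that a dominant weight $\omega$ is small exactly when $\omega/2$ lies in the closed fundamental alcove. One can then travel from $\omega$ to $0$ in two steps, through $\omega/2$, each within a single closed alcove. Accordingly we average $e^\omega F_\xi$ first over the affine reflection group attached to $\omega/2$ and then over the Weyl group. Computed in the variable $x$, this double average is one side of the difference equation. Computed in the variable $\xi$, it is the other side.

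The tools are known, and we prove them in the form needed. The wall-crossing relation in Lemma \ref{wall:lem} is Cherednik's intertwining relation \cite{che}, \cite[Sec.~4]{opd00}. Lemma \ref{sym:lem} is a degenerate form of Macdonald's formulas for the Hecke symmetrizer and the Poincar\'e series \cite{mac72}, \cite[Ch.~5]{mac03}; for averages over parabolic subgroups see also \cite{schl}. The closest precedents for our method are the one-skeleton galleries of Gaussent and Littelmann \cite{gl}, which suggested breaking a path at a special point and folding it there, and Yip's derivation of Pieri rules from intertwiners as sums over alcove walks \cite{yip}. Half-step operators occur in type $BC$ in the work of Rains \cite{rai}. What we add is the observation that one break at $\omega/2$ produces the formula of \cite{de15} term by term.

Section \ref{sec2} fixes the notation and states the analytic input. Section \ref{sec3} states the difference equation together with a factorized form of it, and Section \ref{sec4} proves both. Section \ref{sec5} comments on larger weights and on the Whittaker limit. The root system is reduced throughout; the separate equation in \cite[Sec.~5]{de15} for nonreduced systems is not treated.

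\section{Preliminaries}\label{sec2}
\subsection{Roots and alcoves}
Let $R$ be an irreducible reduced crystallographic root system spanning a Euclidean space $V$, with Weyl group $W$, root lattice $Q$ and weight lattice $P$. Positive roots $R^+$ determine the semigroup $Q^+$ they generate, the dominant weights $P^+$, and the order $\mu\leq\lambda\Leftrightarrow\lambda-\mu\in Q^+$. We fix $W$-invariant multiplicities $g_\alpha>0$. For a vector $\xi$ in the complexification $V_{\mathbb C}$ we abbreviate
\[
\xi_\alpha:=\langle\xi,\alpha^\vee\rangle ,\qquad \alpha^\vee:=2\alpha/\langle\alpha,\alpha\rangle .
\]

An \emph{affine root} is a function $a(\xi)=\xi_\alpha-n$ with $\alpha\in R$ and $n\in\mathbb Z$. It has multiplicity $g_a:=g_\alpha$ and reflection $s_a\xi:=\xi-a(\xi)\alpha$. The hyperplanes $a=0$ cut $V$ into open \emph{alcoves}, among them
\[
A_0:=\{\xi\in V\mid 0<\xi_\alpha<1\ \text{for all}\ \alpha\in R^+\}.
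\]
The group $\widehat W=W\ltimes P$, generated by $W$ and the translations $t_\nu$ ($\nu\in P$), contains all $s_a$ and permutes the alcoves transitively.

For $q\in V$, let $W_{[q]}$ be the Weyl group of the root system
\[
R_{[q]}:=\{\alpha\in R\mid q_\alpha\in\mathbb Z\}.
\]
The affine roots vanishing at $q$ are the functions $\xi\mapsto(\xi-q)_\alpha$ with $\alpha\in R_{[q]}$. Their reflections generate the finite group
\[
\Gamma_q:=\{\,q+\zeta\mapsto q+v\zeta\mid v\in W_{[q]}\}\subset\widehat W .
\]
Seen from $q$, the alcoves $A$ with $q\in\overline A$ are the Weyl chambers of $R_{[q]}$. This gives the following standard facts \cite[Chs.~V, VI]{bou}. The group $\Gamma_q$ permutes these alcoves transitively. For each of them,
\[
\Sigma_q(A):=\{a\mid a(q)=0,\ a>0\ \text{on}\ A\}
\]
is a positive system. Its simple roots $a$ define walls of $A$, their reflections generate $\Gamma_q$, and each such $s_a$ permutes $\Sigma_q(A)\setminus\{a\}$.

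\subsection{Hypergeometric function}
Write $e^\nu(x):=e^{\langle\nu,x\rangle}$. The group $\widehat W$ acts on functions of $x\in V$ by
\begin{equation}\label{action}
(t_\nu w\cdot f)(x):=e^{\langle\nu,x\rangle}f(w^{-1}x).
\end{equation}
This action does not change the value at $x=0$. For $y\in V$, the Cherednik operator is
\begin{equation}\label{T}
T_y:=\partial_y+\sum_{\alpha\in R^+}g_\alpha\langle\alpha,y\rangle\Bigl(\frac{1}{1-e^{-\alpha}}(1-s_\alpha)-\frac12\Bigr).
\end{equation}
Our one analytic input is \cite[Thm.~3.15]{opd95}; see also \cite[Sec.~2]{rkv} and \cite[Sec.~2]{scha}.

\medskip
\noindent{\bf Opdam's theorem.}
\emph{For each $\xi\in V_{\mathbb C}$ there is a unique real-analytic function $G_\xi$ on $V$ with $T_yG_\xi=\langle\xi,y\rangle G_\xi$ for all $y\in V$ and $G_\xi(0)=1$. It extends holomorphically in $(\xi,x)$ to $V_{\mathbb C}\times\mathcal U$, where $\mathcal U$ is a $W$-invariant tubular neighborhood of $V$. The Heckman-Opdam hypergeometric function is its average}
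\begin{equation}\label{F}
F_\xi=\frac1{|W|}\sum_{w\in W}w\cdot G_\xi .
\end{equation}

\section{Hypergeometric difference equation}\label{sec3}
For $\nu\in P$, let $W_\nu$ be its stabilizer in $W$, which is the Weyl group of $R_\nu:=\{\alpha\in R\mid\nu_\alpha=0\}$, and let $w_\nu$ be the shortest element of $W$ with $w_\nu\nu\in P^+$. For $\omega,\mu\in P^+$, put $P(\omega):=\{\nu\in P\mid w_\nu\nu\leq\omega\}$ and $m_\mu:=\sum_{\nu\in W\mu}e^\nu$.

\begin{theorem}[van Diejen and Emsiz \cite{de15}]\label{main:thm}
Suppose that $\omega\in P^+$ is small, that is, $\omega_\alpha\leq2$ for all $\alpha\in R^+$. Then
\begin{subequations}
\begin{equation}\label{DE}
\sum_{\nu\in P(\omega)}\ \sum_{\eta\in W_\nu(w_\nu^{-1}\omega)}U_{\nu,\eta}(\xi)V_\nu(\xi)F_{\xi+\nu}(x)=E_\omega(x)F_\xi(x),
\end{equation}
where
\begin{align}
V_\nu(\xi)&:=\prod_{\substack{\alpha\in R\\ \nu_\alpha>0}}\Bigl(1+\frac{g_\alpha}{\xi_\alpha}\Bigr)
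\prod_{\substack{\alpha\in R\\ \nu_\alpha=2}}\Bigl(1+\frac{g_\alpha}{1+\xi_\alpha}\Bigr),\label{V}\\
U_{\nu,\eta}(\xi)&:=\prod_{\substack{\alpha\in R_\nu\\ \eta_\alpha>0}}\Bigl(1+\frac{g_\alpha}{\xi_\alpha}\Bigr)
\prod_{\substack{\alpha\in R_\nu\\ \eta_\alpha=2}}\Bigl(1-\frac{g_\alpha}{1+\xi_\alpha}\Bigr),\label{U}\\
E_\omega&:=\sum_{\mu\in P^+,\,\mu\leq\omega}|W_\mu(\omega)|\,m_\mu .\label{E}
\end{align}
\end{subequations}
The singularities on the left of \eqref{DE} are removable, and the identity holds between holomorphic functions of $(\xi,x)\in V_{\mathbb C}\times\mathcal U$.
\end{theorem}

We shall obtain \eqref{DE} in a factorized form. Put $p:=\omega/2$ and
\[
\Omega:=\{(\lambda,\kappa)\mid\lambda\in Wp,\ \kappa\in W_{[\lambda]}\lambda\}
=\{(wp,wvp)\mid w\in W,\ v\in W_{[p]}\}.
\]
The factorized equation is
\begin{subequations}
\begin{equation}\label{half}
\sum_{(\lambda,\kappa)\in\Omega}B_\lambda(\xi)\,C_\kappa(\xi+\lambda)\,F_{\xi+\lambda+\kappa}
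=\Bigl(\sum_{(\lambda,\kappa)\in\Omega}e^{\lambda+\kappa}\Bigr)F_\xi ,
\end{equation}
with
\begin{equation}\label{BC}
B_\lambda(\xi):=\prod_{\substack{\alpha\in R\\ \lambda_\alpha>0}}\Bigl(1+\frac{g_\alpha}{\xi_\alpha}\Bigr),\qquad
C_\kappa(\xi):=\prod_{\substack{\alpha\in R\\ \kappa_\alpha=1}}\Bigl(1+\frac{g_\alpha}{\xi_\alpha}\Bigr).
\end{equation}
\end{subequations}
Each term is a half step by $\lambda$ followed by a half step by $\kappa$. For minuscule $\omega$ one has $\kappa=\lambda$ and $C_\kappa=1$. For quasi-minuscule $\omega$ one has $\kappa=\pm\lambda$, and \eqref{half} reads
\[
\sum_{\alpha\in W\omega}B_{\alpha/2}(\xi)\Bigl[\Bigl(1+\frac{g_\alpha}{1+\xi_\alpha}\Bigr)F_{\xi+\alpha}+\Bigl(1-\frac{g_\alpha}{1+\xi_\alpha}\Bigr)F_\xi\Bigr]=\sum_{\alpha\in W\omega}(e^\alpha+1)F_\xi .
\]

\section{Proof of Theorem \ref{main:thm}}\label{sec4}
We take $x\in V$, and we read formulas with denominators as identities of meromorphic functions of $\xi$. Sections \ref{wall:sec}--\ref{half:sec} prove \eqref{half}, and Section \ref{match:sec} identifies it with \eqref{DE}.

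\subsection{Crossing a wall}\label{wall:sec}
For an alcove $A$, let $n_\alpha(A)$ be the integer with $n_\alpha(A)<\xi_\alpha<n_\alpha(A)+1$ on $A$, and set
\begin{equation}\label{TA}
T^A_y:=\partial_y+\frac12\sum_{\alpha\in R}\frac{g_\alpha\langle\alpha,y\rangle}{1-e^{-\alpha}}\bigl(1-e^{n_\alpha(A)\alpha}s_\alpha\bigr).
\end{equation}
For $\alpha\in R^+$ we have $n_\alpha(A_0)=0$ and $n_{-\alpha}(A_0)=-1$. Adding the terms of $\alpha$ and $-\alpha$ shows that $T^{A_0}_y=T_y$. Since $e^\nu s_\alpha e^{-\nu}=e^{\nu_\alpha\alpha}s_\alpha$, we also have
\[
wT^A_yw^{-1}=T^{wA}_{wy},\qquad e^\nu T^A_ye^{-\nu}=T^{A+\nu}_y-\langle\nu,y\rangle\qquad(w\in W,\ \nu\in P).
\]
Hence $u\in\widehat W$ maps joint eigenfunctions of the $T^A_y$ with eigenvalue $\xi$ to those of the $T^{uA}_y$ with eigenvalue $u\xi$. By Opdam's theorem, each of these eigenspaces is therefore spanned by one function $G^A_\xi$ with $G^A_\xi(0)=1$, and
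\begin{equation}\label{cov}
u\cdot G^A_\xi=G^{uA}_{u\xi}\qquad(u\in\widehat W).
\end{equation}

\begin{lemma}\label{wall:lem}
If the affine root $a$ is positive on $A$ and defines a wall of $A$, then
\begin{equation}\label{wall}
s_a\cdot G^A_\xi-G^A_\xi=\Bigl(1+\frac{g_a}{a(\xi)}\Bigr)\bigl(G^A_{s_a\xi}-G^A_\xi\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $a(\xi)=\xi_\alpha-n$, so that $s_a$ acts on functions as $e^{n\alpha}s_\alpha$. In passing from $A$ to $s_aA$, the integer $n_\alpha$ drops from $n$ to $n-1$, the integer $n_{-\alpha}$ rises from $-n-1$ to $-n$, and the others do not change. The terms of $\alpha$ and $-\alpha$ in \eqref{TA} each gain $\frac12g_a\langle\alpha,y\rangle e^{n\alpha}s_\alpha$, so
\[
T_y^{s_aA}=T^A_y+g_a\langle\alpha,y\rangle s_a .
\]
With $G:=G^A_\xi$, this and \eqref{cov} give
\begin{align*}
\bigl(T^A_y-\langle s_a\xi,y\rangle\bigr)(s_a\cdot G)&=-g_a\langle\alpha,y\rangle G,\\
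\bigl(T^A_y-\langle s_a\xi,y\rangle\bigr)G&=a(\xi)\langle\alpha,y\rangle G .
\end{align*}
Thus $a(\xi)\,s_a\cdot G+g_aG$ is an eigenfunction with eigenvalue $s_a\xi$. Its value at $0$ shows that it equals $(a(\xi)+g_a)G^A_{s_a\xi}$, which is \eqref{wall}.
\end{proof}

\subsection{Averaging around a point}
For $q\in\overline A$, define
\[
\mathcal S_qf:=\frac1{|\Gamma_q|}\sum_{u\in\Gamma_q}u\cdot f,\qquad
H^q_\xi:=\mathcal S_qG^A_\xi,\qquad
c^A_q(\xi):=\prod_{a\in\Sigma_q(A)}\Bigl(1-\frac{g_a}{a(\xi)}\Bigr).
\]

\begin{lemma}\label{sym:lem}
The function $H^q_\xi$ is $\Gamma_q$-invariant in $\xi$ and does not depend on the choice of $A$. Moreover,
\begin{subequations}
\begin{align}
\frac1{|\Gamma_q|}\sum_{u\in\Gamma_q}c^A_q(u\xi)&=1,\label{one}\\
\frac1{|\Gamma_q|}\sum_{u\in\Gamma_q}c^A_q(u\xi)\,G^A_{u\xi}&=H^q_\xi .\label{expand}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Let $a$ be a simple root of $\Sigma_q(A)$. The operator $\mathcal S_q$ kills the left side of \eqref{wall}, so $H^q_{s_a\xi}=H^q_\xi$. This proves the invariance. Any other alcove with $q$ in its closure is $uA$ with $u\in\Gamma_q$, and \eqref{cov} gives $\mathcal S_qG^{uA}_\xi=\mathcal S_qG^A_{u^{-1}\xi}=H^q_\xi$.

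Multiplying the left side of \eqref{one} by $\pi:=\prod_{b\in\Sigma_q(A)}b$ gives a $\Gamma_q$-anti-invariant polynomial with the same top-degree part as $\pi$. An anti-invariant polynomial is divisible by $\pi$, so this one equals $\pi$.

Let $K$ be the left side of \eqref{expand}. For a simple root $a$, the function
\[
\phi:=\Bigl(1+\frac{g_a}{a}\Bigr)c^A_q=\Bigl(1-\frac{g_a^2}{a^2}\Bigr)\prod_{b\in\Sigma_q(A)\setminus\{a\}}\Bigl(1-\frac{g_b}{b}\Bigr)
\]
is $s_a$-invariant. By \eqref{wall},
\[
s_a\cdot K-K=\frac1{|\Gamma_q|}\sum_{u\in\Gamma_q}\phi(u\xi)\bigl(G^A_{s_au\xi}-G^A_{u\xi}\bigr)=0,
\]
because the terms of $u$ and $s_au$ cancel. Hence $K=\mathcal S_qK$. Finally, $\mathcal S_qK=H^q_\xi$ by the invariance of $H^q_\xi$ and \eqref{one}.
\end{proof}

In particular $H^0_\xi=F_\xi$ is $W$-invariant in $\xi$. The next formula moves the point $q$.

\begin{proposition}\label{step:prp}
If $q$ and $q'$ lie in the closure of one alcove, then
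\begin{equation}\label{step}
\mathcal S_{q'}H^q_{q+\zeta}=\frac1{|W_{[q]}|}\sum_{v\in W_{[q]}}H^{q'}_{q+v\zeta}
\prod_{\substack{\alpha\in R_{[q]}\\ (q-q')_\alpha>0}}\Bigl(1+\frac{g_\alpha}{(v\zeta)_\alpha}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $A$ be that alcove. Applying $\mathcal S_{q'}$ to \eqref{expand} gives
\begin{equation}\label{pre}
\mathcal S_{q'}H^q_\xi=\frac1{|\Gamma_q|}\sum_{u\in\Gamma_q}c^A_q(u\xi)\,H^{q'}_{u\xi}.
\end{equation}
No affine root changes sign on $\overline A$. So an affine root vanishes at the midpoint $r$ of $q$ and $q'$ exactly when it vanishes at both. It follows that $\Gamma_r\subset\Gamma_q\cap\Gamma_{q'}$ and
\[
c^A_q=c^A_r\,d,\qquad\text{where}\quad d:=\prod_{a(q)=0<a(q')}\Bigl(1-\frac{g_a}{a}\Bigr).
\]
The function $d(\xi)H^{q'}_\xi$ is $\Gamma_r$-invariant in $\xi$, while $c^A_r$ averages to $1$ over each coset $\Gamma_ru$ by \eqref{one}. We may therefore replace $c^A_q$ by $d$ in \eqref{pre}. The affine roots occurring in $d$ are $\xi\mapsto-(\xi-q)_\alpha$ with $\alpha\in R_{[q]}$ and $(q-q')_\alpha>0$, so putting $\xi=q+\zeta$ gives \eqref{step}.
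\end{proof}

\subsection{Two half steps}\label{half:sec}
Since $\omega$ is small, $p=\omega/2$ lies in $\overline{A_0}$. Thus $p$ and $0$ lie in the closure of $A_0$, while $\omega$ and $p$ lie in the closure of the alcove $\omega-A_0$. We compute $\mathcal S_0\mathcal S_p(e^\omega F_\xi)$ in two ways.

First, $F_\xi$ is $W$-invariant in $x$, so $u\cdot(e^\mu F_\xi)=e^{u\mu}F_\xi$ for $u\in\widehat W$ and $\mu\in P$. The elements of $\Gamma_p$ send $\omega=p+p$ to $p+vp$ with $v\in W_{[p]}$. Hence
\begin{equation}\label{xside}
\mathcal S_0\mathcal S_p(e^\omega F_\xi)=\frac1{|W||W_{[p]}|}\sum_{w\in W,\,v\in W_{[p]}}e^{wp+wvp}\,F_\xi .
\end{equation}

Second, $\Gamma_\omega=t_\omega Wt_{-\omega}$ and \eqref{cov} show that $e^\omega F_\xi=H^\omega_{\omega+\xi}$. We apply Proposition \ref{step:prp} with $(q,q')=(\omega,p)$ and with $(q,q')=(p,0)$. After inverting the summation variables, and using the $W$-invariance of $F_\xi$ in $\xi$, we get
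\begin{align*}
\mathcal S_p(e^\omega F_\xi)&=\frac1{|W|}\sum_{w\in W}B_{wp}(\xi)\,H^p_{\omega+w^{-1}\xi},\\
\mathcal S_0H^p_{p+\zeta}&=\frac1{|W_{[p]}|}\sum_{v\in W_{[p]}}C_{vp}(\zeta)\,F_{\zeta+vp}.
\end{align*}
In the second line we used that $\alpha\in R_{[p]}$ and $p_\alpha>0$ together mean $p_\alpha=1$. Inserting the second line into the first, with $\zeta=w^{-1}(\xi+wp)$, yields
\begin{equation}\label{xiside}
\mathcal S_0\mathcal S_p(e^\omega F_\xi)=\frac1{|W||W_{[p]}|}\sum_{w,\,v}B_{wp}(\xi)\,C_{wvp}(\xi+wp)\,F_{\xi+wp+wvp}.
\end{equation}

The stabilizer of $p$ in $W$ is $W_\omega$, and it is contained in $W_{[p]}$. So every element of $\Omega$ equals $(wp,wvp)$ for exactly $|W_\omega|^2$ pairs $(w,v)$. Comparing \eqref{xside} with \eqref{xiside} now proves \eqref{half}.

\subsection{Matching the terms}\label{match:sec}
\begin{lemma}\label{match:lem}
The map $(\lambda,\kappa)\mapsto(\nu,\eta):=(\lambda+\kappa,2\lambda)$ is a bijection from $\Omega$ onto the set of pairs summed over in \eqref{DE}, and
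\[
B_\lambda(\xi)\,C_\kappa(\xi+\lambda)=U_{\nu,\eta}(\xi)V_\nu(\xi).
\]
\end{lemma}

\begin{proof}
Let $(\lambda,\kappa)\in\Omega$. The reflections generating $W_{[\lambda]}$ preserve $\lambda+Q$, so $\kappa-\lambda\in Q$ and $\nu\in P$. Since $\nu_\alpha$ is an integer and $|\lambda_\alpha|,|\kappa_\alpha|\leq1$, we have
\begin{equation}\label{signs}
\lambda_\alpha>0\ \Rightarrow\ \nu_\alpha\geq0,\qquad\qquad \nu_\alpha\geq2\ \Rightarrow\ \lambda_\alpha=\kappa_\alpha=1 .
\end{equation}

\emph{The index set.} The map is clearly injective. Its image consists of the pairs $(w\nu,w\omega)$ with $w\in W$ and $\nu$ in the $W_\omega$-stable set $N:=p+W_{[p]}p$. The pairs in \eqref{DE} are the $(w\mu,w\omega)$ with $w\in W$, $\mu\in P^+$ and $\mu\leq\omega$. It thus suffices to show that
\[
N=W_\omega\{\mu\in P^+\mid\mu\leq\omega\}.
\]

Let $\nu=p+vp\in N$. After acting by $W_\omega$ we may assume that $\nu_\alpha\geq0$ for $\alpha\in R_\omega\cap R^+$, and then $\nu$ is dominant by \eqref{signs}. Also $\omega-\nu=p-vp$ lies in $Q$, and hence in $Q^+$ because $p$ is dominant. So $\nu\leq\omega$.

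Conversely, let $\mu\leq\omega$ be dominant. Choose $\nu\in WN$ minimal subject to $\nu-\mu\in Q^+$, which is possible as $\omega\in N$, and write $\nu=\lambda+\kappa$ with $(\lambda,\kappa)\in\Omega$. Suppose that $\nu\neq\mu$. Since $\langle\nu-\mu,\nu-\mu\rangle>0$, some simple root $\alpha$ occurring in $\nu-\mu$ has $\nu_\alpha>\mu_\alpha\geq0$. If $\nu_\alpha=1$, then $\nu-\alpha=s_\alpha\nu$. Otherwise \eqref{signs} gives $\nu-\alpha=\lambda+s_\alpha\kappa$ with $s_\alpha\in W_{[\lambda]}$. In both cases $\nu-\alpha\in WN$, against minimality. So $\mu\in WN$. By the previous paragraph $N$ contains the dominant conjugate of each of its elements, so $\mu\in N$.

\emph{The coefficient.} The product $B_\lambda(\xi)$ has a factor $1+g_\alpha/\xi_\alpha$ for each root with $\eta_\alpha>0$. The roots with $\kappa_\alpha=1$, which give the factors of $C_\kappa(\xi+\lambda)$, are of three kinds:
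\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
(\nu_\alpha,\eta_\alpha)&(2,2)&(1,0)&(0,-2)\\ \hline
\text{factor}&1+\frac{g_\alpha}{\xi_\alpha+1}&1+\frac{g_\alpha}{\xi_\alpha}&1+\frac{g_\alpha}{\xi_\alpha-1}
\end{array}
\]
By \eqref{signs}, the first kind gives the second product in \eqref{V}. After $\alpha\mapsto-\alpha$, the third kind gives the second product in \eqref{U}. There remains one factor $1+g_\alpha/\xi_\alpha$ for each root with $\eta_\alpha>0$ or $(\nu_\alpha,\eta_\alpha)=(1,0)$. By \eqref{signs}, applied to $\pm\alpha$, these are the roots with $\nu_\alpha>0$ together with those with $\nu_\alpha=0<\eta_\alpha$. They give the first products in \eqref{V} and \eqref{U}.
\end{proof}

By Lemma \ref{match:lem}, the left sides of \eqref{half} and \eqref{DE} agree. So do the right sides, since a weight $\nu\in W\mu$ occurs in $|W_\nu(w_\nu^{-1}\omega)|=|W_\mu(\omega)|$ pairs $(\nu,\eta)$. This proves \eqref{DE} for $x\in V$, and hence for $x\in\mathcal U$ by analyticity. The right side of \eqref{DE} is holomorphic on $V_{\mathbb C}\times\mathcal U$, so the singularities on the left are removable. Theorem \ref{main:thm} is proved. \qed

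\section{Larger weights and the Whittaker limit}\label{sec5}
\begin{remark}
Proposition \ref{step:prp} does not involve smallness. For any $\omega\in P^+$, choose points $\omega=q_0,q_1,\ldots,q_k=0$ on the segment from $\omega$ to $0$ such that consecutive points lie in a common closed alcove. Applying the proposition $k$ times writes $(\mathcal S_{q_k}\cdots\mathcal S_{q_1}e^\omega)F_\xi$ as a finite sum of terms $F_{\xi+\nu}$, each multiplied by an explicit product. The small weights are those for which the midpoint suffices.
\end{remark}

\begin{remark}
In \cite[Sec.~6]{de15}, Theorem \ref{main:thm} is degenerated to a difference equation for the class-one Whittaker function by letting the multiplicities tend to infinity. This requires all products $U_{\nu,\eta}V_\nu$ to have the same degree in the multiplicities, which is deduced there from an identity checked case by case. It can be read off from Lemma \ref{match:lem} and \eqref{BC}: every such product has
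\[
\#\{\alpha\in R\mid\omega_\alpha>0\}+\#\{\alpha\in R\mid\omega_\alpha=2\}=\sum_{\alpha\in R^+}\omega_\alpha
\]
factors, each of degree one.
\end{remark}

\end{document}
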